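\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Prop}[Thm]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Cond}[Thm]{Condition}

\newcommand{\mbA}{\mathbb{A}}
\newcommand{\mbC}{\mathbb{C}}
\newcommand{\mbP}{\mathbb{P}}
\newcommand{\mbQ}{\mathbb{Q}}
\newcommand{\mcO}{\mathcal{O}}
\newcommand{\Pf}[1]{\langle\!\langle #1 \rangle\!\rangle}
\newcommand{\Pui}[1]{\{\!\{ #1 \}\!\}}
\newcommand{\Lau}[1]{(\!( #1 )\!)}

\title[Stable irrationality of smooth weighted hypersurfaces]{An elementary proof of the stable irrationality of smooth weighted hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 14E08; Secondary 14J45, 11E81.}

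\begin{document}

\begin{abstract}
We give a short proof of Okada's theorems on the stable irrationality of smooth weighted hypersurfaces, based on Hensel's lemma and two classical facts about quadratic forms.
The argument shows moreover that, linear cones aside, a very general smooth well formed weighted hypersurface of dimension at least $3$ and degree at least $5$ is not retract rational, whatever its index.
\end{abstract}

\maketitle

\section{Introduction} \label{sec:intro}

Okada \cite{Okada} extended Totaro's theorem \cite{Totaro} on the stable irrationality of hypersurfaces to weighted projective spaces.
His proof combines the specialization method of Voisin \cite{Voisin} and Colliot-Th\'el\`ene--Pirutka \cite{CTP} with Koll\'ar's differential forms in positive characteristic \cite{Kollar1}.
It needs several degenerations, a study of the singularities of each, and earlier results on cyclic covers.
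In this article we obtain his theorems, and a stronger one, by an elementary argument in characteristic zero.

Much more is now known for ordinary hypersurfaces.
Schreieder \cite{Sch} proved a logarithmic degree bound by means of unramified cohomology and alterations.
Nicaise--Ottem \cite{NO} and Moe \cite{Moe} went further by feeding known examples into the motivic obstruction.
Recently Hotchkiss \cite{Hotchkiss} settled degree at least $5$, and B\"ohning--von Bothmer--Pirutka--Zhang \cite{BBPZ} degree $4$, in all dimensions; both papers rest on Schreieder's specialization theorem.
We borrow ideas from these works, as explained below, but use none of their results.

Let $X = X_d \subset \mbP (a_0,\dots,a_{n+1})$ be a smooth well formed weighted hypersurface of degree $d$.
As in \cite{Okada}, write $a_{\Sigma}$, $a_{\Pi}$ and $a_{\max}$ for the sum, the product and the maximum of the weights, and put
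\[
I_X = a_{\Sigma} - d, \qquad e = d/a_{\Pi}.
\]
The number $e$ is an integer (see Section \ref{sec:smwhyp}).
One calls $X$ a {\it linear cone} if $d$ is one of the weights.
Here are the statements to be proved.

\begin{Thm}[{\cite[Theorems 1.1--1.3]{Okada}}] \label{thm:okada}
Let $X = X_d \subset \mbP_{\mbC} (a_0,\dots,a_{n+1})$, $n \ge 3$, be a very general smooth well formed weighted hypersurface other than a linear cone.
In each of the following cases $X$ is not stably rational.
\begin{enumerate}
\item $I_X \le a_{\max}$.
\item $e > 1$ and $d \ge \frac{p}{p+1} a_{\Sigma}$, where $p$ is the least prime dividing $e$.
\item $e > 1$ is odd and $d \ge a_{\Pi} + \frac{2}{3} a_{\Sigma}$.
\end{enumerate}
\end{Thm}

Linear cones cannot occur in (2) or (3).
In (1) their exclusion is implicit in \cite{Okada}, and it is necessary: $X_4 \subset \mbP (1^4,4)$ is isomorphic to $\mbP^3$ and has $I_X = a_{\max}$.

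A variety is {\it retract rational} if the identity of some dense open subset factors through an open subset of an affine space.
Stably rational varieties are retract rational, and retract rational varieties are unirational.
We deduce Theorem \ref{thm:okada} from the next result.

\begin{Thm} \label{thm:main}
Let $X = X_d \subset \mbP_{\mbC} (a_0,\dots,a_{n+1})$, $n \ge 3$, be a very general smooth well formed weighted hypersurface other than a linear cone.
If $d \ge 5$, or if $d = 4$ and $I_X \le 2$, then $X$ is not retract rational.
\end{Thm}

\begin{Cor} \label{cor:index}
A very general smooth well formed weighted hypersurface $X$ of dimension $n \ge 3$, other than a linear cone, fails to be retract rational in each of the following cases.
\begin{enumerate}
\item $n \ge I_X + 3$.
\item $I_X \le 2$ and $X$ is not a cubic threefold.
\end{enumerate}
\end{Cor}

The bound in (1) replaces the factorial one found in the proof of \cite[Corollary 1.4]{Okada}.
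Our argument obstructs retract rationality directly, and we make no claim about decompositions of the diagonal.

The idea is as follows.
We degenerate an open subset of $X$ to an explicit affine hypersurface $U$ carrying a Pfister form, and look at the points of $U$, over all fields, at which this form is anisotropic.
The equation of $U$ prevents such points from tending to the boundary.
It follows that a chain of rational curves in the closure of $U$ which starts at such a point also ends at one.
But if $X$ were retract rational, some chain would lead from such a point to a point over the algebraically closed ground field, where the form is isotropic.
The singularities of the special fiber play no role, and this is where the simplification comes from.

The ingredients have the following origins.
The specialization of chains of rational curves is well known (Koll\'ar \cite{Kollar2}, Madore; see \cite[Th\'eor\`eme 6.1]{CT}).
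For its use in the method of \cite{CTP}, under a hypothesis on a resolution of the special fiber, see \cite[Section 2]{Pirutka}.
Affine degenerations are used by Lange--Zhang \cite{LZ}.
Our equations are quadric bundles in the tradition of Artin--Mumford \cite{AM}, Colliot-Th\'el\`ene--Ojanguren \cite{CTO} and Hassett--Pirutka--Tschinkel \cite{HPT}.
Their shape, and the auxiliary parameter which guarantees anisotropy, follow \cite{Sch}.
Valuation estimates like those of Proposition \ref{prop:equations} occur in \cite[Section 3]{Hotchkiss} and, with the same factors $(1+x_i)^2$, in \cite[Section 3]{BBPZ}.
The substitution \eqref{eq:subst} is a simple instance of the rescaling of normal coordinates by which the degree is lowered in \cite[Section 4]{BBPZ}.

Section \ref{sec:prelim} collects what we need on quadratic forms and rational curves.
Section \ref{sec:aniso} contains the criterion for the failure of retract rationality and the equations to which it applies.
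After a count of weights in Section \ref{sec:smwhyp}, we prove Theorem \ref{thm:main} in Section \ref{sec:pfmain} and derive the other two statements in Section \ref{sec:pfcor}.

\section{Preliminaries} \label{sec:prelim}

All fields have characteristic zero.
For a field $F$, let $F \Pui{t} = \bigcup_{r \ge 1} F \Lau{t^{1/r}}$ be the field of Puiseux series.
It satisfies Hensel's lemma, and it is algebraically closed if $F$ is.
For $E = F \Lau{t}$ or $F \Pui{t}$, we write $|\cdot|$ for the $t$-adic absolute value and $\mcO_E$ for the valuation ring.
A bar denotes reduction to $F$.

\subsection{Quadratic forms}

We write $\langle b_1,\dots,b_l \rangle$ for the form $\sum b_i u_i^2$, where all $b_i \ne 0$.
The {\it Pfister form}
\[
\Pf{x_1,\dots,x_m} = \langle 1, x_1 \rangle \otimes \cdots \otimes \langle 1, x_m \rangle
\]
is the diagonal form whose entries are the $2^m$ squarefree monomials in $x_1,\dots,x_m$.
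We use two textbook results.

\begin{Thm}[Pfister, {\cite[Theorem X.1.7]{Lam}}] \label{thm:pfister}
An isotropic Pfister form is hyperbolic.
\end{Thm}

\begin{Thm}[{\cite[Theorem 5.3]{Milnor}, \cite[Theorem IX.3.1]{Lam}}] \label{thm:milnor}
A nondegenerate quadratic form over $F (s)$ whose second residue vanishes at every closed point of $\mbA^1_F$ is Witt equivalent to a form defined over $F$.
\end{Thm}

All we need to know about the second residue at a point is that it depends only on the Witt class over the completion, and vanishes for diagonal forms whose entries are units.

\begin{Lem} \label{lem:hensel}
Let $q = \langle b_1,\dots,b_l \rangle$ be a form over $E = F \Lau{t}$ or $F \Pui{t}$.
\begin{enumerate}
\item If $q$ is anisotropic, then $|q (u)| = \max_i |b_i u_i^2|$ for all $u \in E^l$.
\item If the $b_i$ are units, then $q$ is anisotropic over $E$ if and only if $\bar{q}$ is anisotropic over $F$.
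\end{enumerate}
\end{Lem}

\begin{proof}
If the equality in (1) fails, then we may assume $|q (u)| < |b_1 u_1^2|$.
By Hensel's lemma $1 - q (u)/(b_1 u_1^2) = \theta^2$ for some $\theta \in E^{\times}$, and $(\theta u_1, u_2,\dots,u_l)$ is a nontrivial zero of $q$.
This gives (1).

Let the $b_i$ be units.
If $q$ is anisotropic, then $|q (u)| = 1$ for all nonzero $u \in F^l$ by (1), so $\bar{q}$ is anisotropic.
Conversely, a zero of $q$ scaled so that $\max_i |u_i| = 1$ reduces to a nontrivial zero of $\bar{q}$.
\end{proof}

\subsection{Specialization of rational curves}

Let $Y$ be a projective scheme over a field $F$.
We say that $P, Q \in Y (F)$ are {\it linked} in $Y$ if some $F$-morphism $\gamma \colon \mbP^1_F \to Y$ has $\gamma (0) = P$ and $\gamma (\infty) = Q$.
This generates the relation known as $R$-equivalence.
Its specialization can be read off from a Newton polygon.

\begin{Lem} \label{lem:chain}
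Let $L = F \Pui{t}$ and let $H \in \mcO_L [T_0,\dots,T_N]$ be homogeneous.
If two points are linked in $(H = 0) \subset \mbP^N_L$, then their reductions are the ends of a finite sequence of $F$-points in which consecutive terms are linked in $(\bar{H} = 0) \subset \mbP^N_F$.
\end{Lem}

\begin{proof}
Write the given curve as $\gamma (s) = \sum_{j=0}^{\delta} b_j s^j$, with $b_j \in L^{N+1}$ and $b_0, b_{\delta} \ne 0$.
For $b_j \ne 0$, let $\beta_j t^{v_j}$ be its term of lowest order in $t$, where $0 \ne \beta_j \in F^{N+1}$.
The points $\gamma (0)$ and $\gamma (\infty)$ reduce to $[\beta_0]$ and $[\beta_{\delta}]$.

Consider an edge of the lower convex hull of the points $(j, v_j)$.
Say it runs from $(i, v_i)$ to $(i', v_{i'})$ on the line $v = \lambda + \mu j$.
Then $t^{-\lambda} \gamma (t^{-\mu} s)$ has coefficients in $\mcO_L$, and its reduction has the form
\[
\beta_i s^i + \cdots + \beta_{i'} s^{i'}.
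\]
This reduction satisfies $\bar{H} = 0$, so it links $[\beta_i]$ to $[\beta_{i'}]$.
The successive edges lead from $[\beta_0]$ to $[\beta_{\delta}]$.
\end{proof}

\section{Anisotropic points} \label{sec:aniso}

\subsection{A criterion}

Let $k$ be an algebraically closed field and $1 \le m \le N$.
Denote the first $m$ coordinates of $\mbA^N$ by $x_1,\dots,x_m$, and set
\[
A = (x_1 \cdots x_m \ne 0) \subset \mbA^N \subset \mbP^N.
\]
Let $f \in k [A]$ and $U = (f = 0) \subset A_k$.

\begin{Def}
For a field $F \supset k$, a point $P \in U (F)$ is {\it anisotropic} if the form $\Pf{x_1 (P),\dots,x_m (P)}$ is anisotropic over $F$.
\end{Def}

A point with coordinates in $k$ is never anisotropic, since $\langle 1, x_1 (P) \rangle$ then has a nontrivial zero over $k$.
We impose the following on $f$.

\begin{Cond} \label{cond}
\begin{enumerate}
\item For every field $F \supset k$, every anisotropic point of $U (F \Lau{s})$ lies in $U (F [[s]])$.
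That is, it has $|x_1| = \cdots = |x_m| = 1$, and its other coordinates have absolute value at most $1$.
\item For some field $F \supset k$, there is an anisotropic point of $U (F)$ at which some partial derivative of $f$ is nonzero.
\end{enumerate}
\end{Cond}

\begin{Lem} \label{lem:linked}
Assume \emph{Condition \ref{cond}.(1)}.
Let $Y \subset \mbP^N_k$ be closed with $Y \cap A_k = U$, and let $F \supset k$ be a field.
If an anisotropic point $P \in U (F)$ is linked in $Y_F$ to $Q$, then $Q$ lies in $U (F)$ and is anisotropic.
\end{Lem}

\begin{proof}
Let $\gamma$ link $P$ to $Q$.
Since $U$ is open in $Y$, we may view $\gamma$ as a point of $U (F (s))$.
Put $\varphi = \Pf{x_1 (\gamma),\dots,x_m (\gamma)}$.

The completion of $F (s)$ at a closed point of $\mbA^1_F$ is a field of Laurent series over a finite extension of $F$.
If $\varphi$ is isotropic over this completion, then it is hyperbolic there by Theorem \ref{thm:pfister}.
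If not, then its entries are units by Condition \ref{cond}.(1).
Either way its second residue vanishes.
By Theorem \ref{thm:milnor}, $\varphi$ is Witt equivalent to an anisotropic form $\psi$ defined over $F$.

Since $P$ is anisotropic, $\varphi$ is anisotropic over $F \Lau{s}$ by Lemma \ref{lem:hensel}.(2), so $\dim \psi > 0$.
By the same lemma $\psi$ stays anisotropic over $F \Lau{s^{-1}}$.
Over that field $\varphi$ is therefore not hyperbolic, and hence is anisotropic.
Now $Q = \gamma (\infty)$ lies in $U (F)$ by Condition \ref{cond}.(1), and it is anisotropic by Lemma \ref{lem:hensel}.(2).
\end{proof}

\begin{Prop} \label{prop:criterion}
Let $K = k \Pui{t}$, and let $\tilde{f} \in \mcO_K [A]$ define an integral hypersurface $V \subset A_K$.
If the reduction $f$ of $\tilde{f}$ satisfies \emph{Condition \ref{cond}}, then $V$ is not retract rational.
\end{Prop}

\begin{proof}
Suppose that the identity of a dense open set $V^{\circ} \subset V$ factors through an open subset $W$ of an affine space.
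Take $F$ and $\bar{P} \in U (F)$ as in Condition \ref{cond}.(2), and put $L = F \Pui{t} \supset K$.

We first lift $\bar{P}$ to a point $P \in V^{\circ} (L)$.
List the coordinates as $T_1,\dots,T_N$ so that $\partial f/\partial T_N$ is nonzero at $\bar{P}$.
As $\dim (V \setminus V^{\circ}) \le N-2$, some nonzero $h \in K [T_1,\dots,T_{N-1}]$ vanishes on $V \setminus V^{\circ}$.
Every element of $F$ has infinitely many lifts to $\mcO_L$, so we can lift the first $N-1$ coordinates of $\bar{P}$ to values at which $h \ne 0$.
Hensel's lemma, applied to $\tilde{f}$, supplies the last coordinate of $P$.

Clear the denominators of $\tilde{f}$ by a monomial in the $x_i$ and homogenize.
This gives a form $H$ over $\mcO_K$ which vanishes on $V$ and satisfies $(\bar{H} = 0) \cap A_k = U$.
Choose any $Q \in V^{\circ} (K)$.
A line through the images of $P$ and $Q$ in $W_L$ gives a rational map $\mbP^1_L \dashrightarrow V^{\circ}_L$ with values $P$ and $Q$ at $0$ and $\infty$.
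So $P$ and $Q$ are linked in $(H = 0) \subset \mbP^N_L$.
By Lemmas \ref{lem:chain} and \ref{lem:linked}, the reduction of $Q$ in $\mbP^N$ is an anisotropic point of $U (F)$.
This is absurd, because it has coordinates in $k$.
\end{proof}

\subsection{The equations}

From now on $k = \mbC \Pui{\tau}$ and $c = \tau^{-2} \in k$.
For $m \ge 2$ and $1 \le j \le m$, we define
\[
\begin{split}
f_{m,j} = {} & z^2 + x_1 y_1^2 + \sum_{i=2}^j x_1 x_i y_i^2 + \sum_{i=3}^m x_i w_i^2 \\
& + x_2 (1+x_1)^2 (1+x_2)^2 + \sum_{i=3}^m x_2 x_i \Big( \frac{1+x_i}{x_i} \Big)^2 - c x_1 x_2^2.
\end{split}
\]
We also need two quartics, both with $m = 2$:
\[
\begin{split}
g_3 &= z^2 + x_1 y_1^2 + x_2 (1+x_2)^2 + x_1 x_2 \cdot x_1^2 - c x_1 x_2^2, \\
g_4 &= x_2 z^2 + x_1 x_2 y_1^2 + x_1 y_2^2 + (1+x_1)^2 (1+x_2)^2 - c x_1 x_2.
\end{split}
\]
In each case the coordinates of $A$ are the variables that appear, so that $N = 2m+j-1$, $4$ and $5$, respectively.

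\begin{Prop} \label{prop:equations}
Each of $f_{m,j}$, $g_3$ and $g_4$ satisfies \emph{Condition \ref{cond}}.
\end{Prop}

\begin{proof}
Each of them is displayed in the form
\[
f = \sum\nolimits_{\mu} \mu u_{\mu}^2 - c M,
\]
where $\mu$ runs over {\it distinct} squarefree monomials in $x_1,\dots,x_m$, and $M$ is a monomial.

Consider an anisotropic point over $F \Lau{s}$, where $F \supset k$.
Here $|c| = 1$, so Lemma \ref{lem:hensel}.(1) gives
\begin{equation} \label{eq:bound}
|\mu u_{\mu}^2| \le |M| \quad \text{for every $\mu$}.
\end{equation}
Applied to the subform $\langle 1, x_i \rangle$, the same lemma gives $|1+x_i| = \max \{1, |x_i|\}$.
Hence
\[
r_i := |1+x_i|^2/|x_i| = \max \{ |x_i|, |x_i|^{-1} \} \ge 1.
\]
For $f_{m,j}$ and $g_4$, inequality \eqref{eq:bound} for the term containing $(1+x_1)^2 (1+x_2)^2$ reads $r_1 r_2 \le 1$.
For $g_3$, the third and fourth terms give $r_2 \le |x_1|$ and $|x_1|^2 \le |x_2|$, so that $1 \le r_2^2 \le |x_1|^2 \le r_2$.
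In every case we get $|x_1| = |x_2| = 1$, and so $|M| = 1$.
For $f_{m,j}$ and $i \ge 3$, the term with $\mu = x_2 x_i$ then gives $r_i \le 1$, that is, $|x_i| = 1$.
Each remaining coordinate is one of the $u_{\mu}$, so it has absolute value at most $1$ by \eqref{eq:bound}.
This verifies Condition \ref{cond}.(1).

For (2), take $F = \mbC (x_1,\dots,x_m) \Pui{\tau} \supset k$.
The form $\Pf{x_1,\dots,x_m}$ is anisotropic over $\mbC (x_1,\dots,x_m)$: when it is evaluated on polynomials, the leading monomials of the nonzero summands have distinct exponent vectors modulo $2$ and cannot cancel.
By Lemma \ref{lem:hensel}.(2) it is anisotropic over $F$.
Let $\mu_1$ be the coefficient of $y_1^2$ in $f$.
Then $M = \mu_1 \nu^2$ with $\nu = x_2$ or $1$.
Give the $x_i$ their tautological values in $F$ and set all other coordinates except $y_1$ equal to zero.
The equation $f = 0$ becomes $\mu_1 y_1^2 + R = c M$ with $R \in \mbC (x_1,\dots,x_m)$, and it has the solution
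\[
y_1 = \tau^{-1} \nu \, (1 - \tau^2 R/M)^{1/2} \in F^{\times}.
\]
At this anisotropic point $\partial f/\partial y_1 = 2 \mu_1 y_1 \ne 0$.
\end{proof}

\section{Smooth weighted hypersurfaces} \label{sec:smwhyp}

Let $X = X_d \subset \mbP_{\mbC} (a_0,\dots,a_{n+1})$ be smooth, well formed and not a linear cone, with $n \ge 3$ and $a_0 \le \cdots \le a_{n+1}$.
We use the following standard facts \cite[Lemmas 2.10, 2.15 and 3.1, Corollary 2.14]{PS}: the weights are pairwise coprime, and
\[
a_{\Pi} \mid d, \qquad d \ge 2 a_{n+1}, \qquad \omega_X \cong \mcO_X (-I_X).
\]

\begin{Lem} \label{lem:weights}
\begin{enumerate}
\item If $d \ge 4$, then $d \ge 2 a_n + 2$.
\item If $I_X > 0$, then the number $\rho$ of weights greater than $1$ is at most $\max \{2, (n+1)/3\}$.
\end{enumerate}
\end{Lem}

\begin{proof}
Assertion (1) is clear if $a_n = 1$.
Otherwise $a_{n+1} \ge 3$ and $d \ge 3 a_n \ge 2 a_n + 2$.

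For (2), suppose that $\rho \ge 3$.
The weights greater than $1$ are distinct, so any $\rho - 1$ of them have product at least $\rho!$.
Each is therefore at most $d/\rho!$, and their sum is at most $d/2$.
Thus $d < a_{\Sigma} \le n + 1 + d/2$, and $n + 1 > d/2 \ge (\rho+1)!/2 \ge 3 \rho$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}} \label{sec:pfmain}

We prove the theorem for every $X$ whose equation has coefficients, one for each monomial of degree $d$, that are algebraically independent over $\mbQ$.
If $I_X \le 0$, then a positive power of $\omega_X$ has a nonzero section, and $X$ is not even unirational.
So let $I_X > 0$, and order the weights increasingly.
By Lemma \ref{lem:weights}.(2) we have $a_0 = 1$.
The corresponding chart is $\mbA^{n+1}$, with coordinates of weights $a_1,\dots,a_{n+1}$, and there $X$ is defined by a polynomial $\Phi$ of weighted degree at most $d$.

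Put $K = k \Pui{t}$, and let $G$ be any polynomial over $\mbQ (c,t)$ of weighted degree at most $d$.
Since $c$ and $t$ are algebraically independent over $\mbC$, the coefficients of $G + t \Phi$ are algebraically independent over $\mbQ$.
As $K$ is algebraically closed and contains $\mbC$, there is a field embedding $\sigma \colon \mbC \to K$ which takes the coefficients of $\Phi$ to those of $G + t \Phi$.
The hypersurface
\[
(G + t \Phi = 0) \subset \mbA^{n+1}_K
\]
is then a dense open subset of the base change of $X$ along $\sigma$.
In particular it is integral, and it is retract rational if $X$ is.
It remains to choose $G$ so that Proposition \ref{prop:criterion} applies to a dense open subset of this hypersurface.

Suppose first that $d = 4$ and $I_X \le 2$.
Then $X$ is $X_4 \subset \mbP^4$, $X_4 \subset \mbP (1^4,2)$ or $X_4 \subset \mbP^5$.
In the first two cases take $G = g_3$, with $z$ the coordinate of weight $a_{n+1}$.
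In the third take $G = g_4$.
Since $G + t \Phi$ reduces to $G$, Propositions \ref{prop:criterion} and \ref{prop:equations} apply on the open set $x_1 x_2 \ne 0$.

Suppose now that $d \ge 5$.
Put $m = \lceil (n+2)/3 \rceil \ge 2$ and $j = n+2-2m$.
Then $(n-2)/3 \le j \le m$, and in particular $j \ge 1$.
By Lemma \ref{lem:weights}.(2), at most $j+1$ weights exceed $1$.
Hence, if we name the coordinates of $\mbA^{n+1}$ in order as
\[
x_1,\dots,x_m, \quad x'_3,\dots,x'_m, \quad y_1,\dots,y_j, \quad z,
\]
then all $x_i$ and $x'_i$ have weight $1$.
Take
\[
\begin{split}
G = {} & z^2 + x_1 y_1^2 + \sum_{i=2}^j x_1 x_i y_i^2 + \sum_{i=3}^m x_i \Big( \frac{x_i x'_i - 1}{t} \Big)^2 \\
& + x_2 (1+x_1)^2 (1+x_2)^2 + \sum_{i=3}^m x_2 (x_i + 2 + x'_i) - c x_1 x_2^2.
\end{split}
\]
Its weighted degree is at most $\max \{ 2 a_{n+1}, 2 a_n + 2, 5 \} \le d$.
On the open set $x_1 \cdots x_m \ne 0$ we make the change of coordinates
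\begin{equation} \label{eq:subst}
x'_i = \frac{1 + t w_i}{x_i}, \qquad 3 \le i \le m,
\end{equation}
which is invertible over $K$.
It turns $\Phi$ into a Laurent polynomial $\Phi'$ with coefficients in $\mbC [t]$, and $G + t \Phi$ into
\[
f_{m,j} + t \Big( \Phi' + \sum_{i=3}^m \frac{x_2 w_i}{x_i} \Big) \in \mcO_K [A].
\]
This reduces to $f_{m,j}$, so Propositions \ref{prop:criterion} and \ref{prop:equations} apply again.
\qed

\section{Proof of Theorem \ref{thm:okada} and Corollary \ref{cor:index}} \label{sec:pfcor}

\begin{proof}[Proof of \emph{Theorem \ref{thm:okada}}]
In all three cases $I_X \le d/2$.
Indeed, in (1) we have $I_X \le a_{\max} \le d/2$, while in (2) and (3) we have $d \ge \frac{2}{3} a_{\Sigma}$.
Therefore
\[
\tfrac{3}{2} d \ge a_{\Sigma} \ge n + 2 \ge 5,
\]
so $d \ge 4$.
If $d = 4$, then $I_X \le 2$.
By Theorem \ref{thm:main}, $X$ is not retract rational, and hence not stably rational.
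\end{proof}

\begin{proof}[Proof of \emph{Corollary \ref{cor:index}}]
We have $d = a_{\Sigma} - I_X \ge n + 2 - I_X$.
In case (1) this gives $d \ge 5$.
In case (2) it gives $d \ge 3$, with equality only if $n = 3$ and all weights are $1$, which is the excluded case.
So Theorem \ref{thm:main} applies.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AM}
M.~Artin and D.~Mumford,
\emph{Some elementary examples of unirational varieties which are not rational},
Proc. London Math. Soc. (3) \textbf{25} (1972), 75--95.

\bibitem{BBPZ}
C.~B\"ohning, H.-C.~Graf von Bothmer, A.~Pirutka and Z.~Zhang,
\emph{Stable irrationality of quartic hypersurfaces},
arXiv:2611.15702.

\bibitem{CT}
J.-L.~Colliot-Th\'el\`ene,
\emph{Non rationalit\'e stable sur les corps quelconques},
arXiv:1806.00606.

\bibitem{CTO}
J.-L.~Colliot-Th\'el\`ene and M.~Ojanguren,
\emph{Vari\'et\'es unirationnelles non rationnelles: au-del\`a de l'exemple d'Artin et Mumford},
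Invent. Math. \textbf{97} (1989), 141--158.

\bibitem{CTP}
J.-L.~Colliot-Th\'el\`ene and A.~Pirutka,
\emph{Hypersurfaces quartiques de dimension 3: non-rationalit\'e stable},
Ann. Sci. \'Ec. Norm. Sup\'er. (4) \textbf{49} (2016), 371--397.

\bibitem{HPT}
B.~Hassett, A.~Pirutka and Y.~Tschinkel,
\emph{Stable rationality of quadric surface bundles over surfaces},
Acta Math. \textbf{220} (2018), 341--365.

\bibitem{Hotchkiss}
J.~Hotchkiss,
\emph{The rationality problem for hypersurfaces of degree at least five},
arXiv:2610.10509.

\bibitem{Kollar1}
J.~Koll\'ar,
\emph{Nonrational hypersurfaces},
J. Amer. Math. Soc. \textbf{8} (1995), 241--249.

\bibitem{Kollar2}
J.~Koll\'ar,
\emph{Specialization of zero cycles},
Publ. Res. Inst. Math. Sci. \textbf{40} (2004), 689--708.

\bibitem{Lam}
T.~Y.~Lam,
\emph{Introduction to quadratic forms over fields},
Graduate Studies in Mathematics 67, Amer. Math. Soc., 2005.

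\bibitem{LZ}
J.~Lange and G.~Zhang,
\emph{Torsion order and irrationality of complete intersections},
arXiv:2510.24258.

\bibitem{Milnor}
J.~Milnor,
\emph{Algebraic $K$-theory and quadratic forms},
Invent. Math. \textbf{9} (1970), 318--344.

\bibitem{Moe}
S.~W.~Moe,
\emph{On stable rationality of polytopes},
arXiv:2311.01144.

\bibitem{NO}
J.~Nicaise and J.~C.~Ottem,
\emph{Tropical degenerations and stable rationality},
Duke Math. J. \textbf{171} (2022); arXiv:1911.06138.

\bibitem{Okada}
T.~Okada,
\emph{Smooth weighted hypersurfaces that are not stably rational},
arXiv preprint, September 2017.

\bibitem{Pirutka}
A.~Pirutka,
\emph{Varieties that are not stably rational, zero-cycles and unramified cohomology},
arXiv:1603.09261.

\bibitem{PS}
V.~Przyjalkowski and C.~Shramov,
\emph{Bounds for smooth Fano weighted complete intersections},
Commun. Number Theory Phys. \textbf{14} (2020); arXiv:1611.09556.

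\bibitem{Sch}
S.~Schreieder,
\emph{Stably irrational hypersurfaces of small slopes},
J. Amer. Math. Soc. \textbf{32} (2019), 1171--1199.

\bibitem{Totaro}
B.~Totaro,
\emph{Hypersurfaces that are not stably rational},
J. Amer. Math. Soc. \textbf{29} (2016), 883--891.

\bibitem{Voisin}
C.~Voisin,
\emph{Unirational threefolds with no universal codimension $2$ cycle},
Invent. Math. \textbf{201} (2015), 207--237.

\end{thebibliography}

\end{document}
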